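\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{[#1]}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SRev}{\mathrm{SRev}}
\newcommand{\cR}{\mathcal{R}}

\title{Tight revenue guarantees for separate auctions with many bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller of $m$ independent items who faces $n$ additive bidders can run one Myerson auction per item instead of the optimal Bayesian mechanism. We ask how much revenue this can cost her, as a function of both $m$ and $n$.

For symmetric bidders, we show that the worst ratio between the two revenues is $1+\Theta(\sqrt{m/n})$ when $2\le m\le n$, and that it equals
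\[
\ln m-H_{n-1}-\ln\ln\ln(m/n)-\gamma+o(1)
\]
when $m/n\to\infty$, where $H_k$ is the harmonic number and $\gamma$ is Euler's constant. In the second regime, $n$ times this expression is also, up to rounding, the number of bidders that separate auctions need to match the optimal revenue from $n$ bidders. For asymmetric bidders, the ratio is at most $H_m$ whatever $n$ is, and we find its worst value up to an additive $o(1)$.

The proofs rely on a device from the study of bid shading: any increasing function is the virtual value of its own tail average, and the correspondence is linear.
\end{abstract}

\section{Introduction}

A publisher who sells many ad slots to the same advertisers typically runs one auction per slot. Each of these auctions can be made optimal \cite{Mye81}, but together they are not, even when values are additive and independent. The optimal mechanism links the items and is rarely known. It is thus natural to ask how much is lost by ignoring it, and how fast competition between the bidders erases this loss, a theme that goes back to Palfrey \cite{Pal83}.

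Hart and Nisan \cite{HN17} proposed to study the worst ratio between the optimal revenue and the revenue of separate selling. For a single buyer and $m$ items, this ratio is of order $\log m$ \cite{HN17,LY13}. It is at most $\ln m+3$ \cite{BILW20}, and Giannakopoulos and Hahn \cite{GH26} recently lowered this bound to $H_m$. Finer single-buyer results are in \cite{HR19,GH26,Hua26}. For several asymmetric bidders, the bounds we know of are $2$ for two items \cite{HN17} and $O(\log m)$ in general \cite{Yao15}.

For $n$ symmetric bidders, the question has mostly been approached through the \emph{competition complexity}, i.e., the number of extra bidders that separate auctions need to match the optimal revenue \cite{BK96,EFFTW17}. Beyhaghi and Weinberg \cite{BW19} showed that $n(2+\ln(1+m/n))$ extra bidders suffice, and that $9\sqrt{nm}$ suffice when $n\ge m$. This bounds the ratio by $3+\ln(1+m/n)$ and by $1+9\sqrt{m/n}$. Both competition bounds have the right order \cite{FFR18,DRWX24}.

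Two gaps remain. The first concerns markets with many bidders. In the instance of Derakhshan et al.\ \cite{DRWX24}, which needs $\Omega(\sqrt{nm})$ extra bidders, separate auctions already collect a fraction $1-e^{-\Omega(\sqrt{n/m})}$ of the welfare. That instance therefore does not say whether the loss of revenue really decays as slowly as $\sqrt{m/n}$. Nor does it say whether these bidders are still needed by a seller who is content with a fraction $1-\varepsilon$ of the optimum, as in \cite{FFR18}. The second gap concerns markets with many items, where the known bounds leave the ratio and the competition complexity undetermined beyond the leading term.

\medskip

We close both gaps using an idea from a different problem. Abeille, Calauz\`enes, El Karoui, Nedelec and Perchet \cite[Section 4.1]{ACENP18} study a bidder who manipulates the distribution from which a seller builds her Myerson auction. They observe that the virtual value of a bid is linear in the bidding function, and that bidding the tail average $\E[h(X)\mid X\ge x]$ produces any prescribed increasing virtual value $h$. They then integrate out the competition and optimize over $h$. Related changes of variables appear in \cite{TZ18,NAC18,CFPV19}.

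Our bidders do not manipulate anything, and it is the choice of a worst-case instance that plays this role. We dominate each value by the tail average of its ironed virtual value. By linearity, our upper bounds then reduce to inequalities about step functions $h$. For the lower bounds, we prescribe $h$ and read off the distribution.

This gives three results.
\begin{itemize}
\item For $2\le m\le n$ and symmetric bidders, the worst ratio lies between $1+10^{-4}\sqrt{(m-1)/n}$ and $1+\sqrt{2(m-1)/n}$. The lower bound is the main point here. It shows that tolerating a relative loss $\varepsilon$ does not reduce the order of the competition complexity until $\varepsilon$ is of order $\sqrt{m/n}$.
\item When $m/n\to\infty$, we determine the symmetric ratio up to $o(1)$, and the competition complexity up to $o(n)$ and rounding. Both are smaller than the bounds of \cite{BW19}, by $\ln\ln\ln(m/n)+O(1)$ and by $n$ times this amount respectively.
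\item For any number of asymmetric bidders, the ratio is at most $H_m$, which extends the bound of \cite{GH26}. Its worst value is $\ln m-\ln\ln\ln m-\gamma+o(1)$, uniformly in $n$.
\end{itemize}
We do not obtain the exact ratio for fixed $m$ and $n$, nor the best constant in the first result.

The paper is organized as follows. Section~\ref{sec:setting} presents the model and reduces it to one-dimensional problems. Section~\ref{sec:thick} proves the bounds that hold for all $m$ and $n$, and the lower bound for markets with many bidders. Section~\ref{sec:thin} treats markets with many items. The Appendix contains the proofs of two lemmas and some integral estimates.

\section{Setting}\label{sec:setting}

There are $n\ge1$ bidders and $m\ge2$ items. Bidder $i$ has value $X_{ij}\ge0$ for item $j$, and her utility is additive and quasi-linear. All the $X_{ij}$ are independent and bounded, with a bound that may depend on the instance. No regularity is assumed. The instance is \emph{symmetric} if the law of $X_{ij}$ does not depend on $i$; it may depend on $j$. We write $\wedge$ and $\vee$ for minimum and maximum, and $H_0=0$.

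\subsection{Optimal and separate auctions}

A mechanism gives item $j$ to bidder $i$ with probability $Q_{ij}$, where $\sum_iQ_{ij}\le1$. When bidder $i$ reports $x$ and the others are truthful, let $q_i(x)\in[0,1]^m$ be her expected allocation and $\pi_i(x)$ her expected payment, and let $u_i(x)=x\cdot q_i(x)-\pi_i(x)$. We require Bayesian incentive compatibility and interim individual rationality:
\begin{equation}\label{eq:ic}
u_i(x')\ge u_i(x)+q_i(x)\cdot(x'-x)\quad\text{and}\quad u_i(x)\ge0
\end{equation}
for all $x,x'$ in the support. We call $\Rev$ the supremum of $\sum_i\E\pi_i$ over such mechanisms, and $\SRev$ the sum of the optimal revenues of the $m$ single-item problems.

Let $\cR(m,n)$ be the supremum of $\Rev/\SRev$ over symmetric instances, and $\cR^{\rm a}(m,n)$ the supremum over all instances. Let $N(m,n)$ be the smallest integer $N$ such that, for all item distributions, $\SRev$ with $N$ symmetric bidders is at least $\Rev$ with $n$. The competition complexity is $N(m,n)-n$.

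\subsection{Virtual values and tail averages}

A \emph{rank} is a random variable $Z\ge1$ with $\P(Z>z)=1/z$. Any bounded value can be written $X=x(Z)$ with $x$ nondecreasing and right-continuous. We do so for each $X_{ij}$, with independent ranks $Z_{ij}$.

Let $R$ be the least nondecreasing concave majorant on $[0,1]$ of the revenue curve $e\mapsto e\,x(1/e)$. It is Lipschitz and vanishes at $0$, so there is a finite measure $\nu$ on $(0,1]$ with $R(e)=\int(e\wedge\kappa)\,\nu(d\kappa)$. We set
\[
R'(e)=\nu((e,1]),\qquad \rho(e)=\int_{\kappa\le e}\kappa\,\nu(d\kappa),\qquad h(z)=R'(1/z).
\]
Thus $R(e)=eR'(e)+\rho(e)$, and $h$ is the positive part of the ironed virtual value. Myerson's theorem \cite{Mye81} (see \cite{MS10} for general distributions) states that the optimal revenue from item $j$ alone is $\E\max_ih_{ij}(Z_{ij})$. With $N$ symmetric bidders this is
\begin{equation}\label{eq:S}
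S_j(N)=\int\bigl(1-(1-\kappa)^N\bigr)\,\nu_j(d\kappa).
\end{equation}
We use \eqref{eq:S} for real $N\ge1$ as well. By concavity, $S_j(N)\le\frac Nn S_j(n)$ for $N\ge n$.

\begin{lemma}\label{lem:tail}
Let $\beta(z)=\E[h(Z)\mid Z\ge z]$. Then
\[
x(z)\le\beta(z)=\int(1\wedge\kappa z)\,\nu(d\kappa).
\]
Moreover, for all $e\in[0,1]$ and $a,z\ge1$,
\[
\beta(z)\le R'(e)+\rho(e)z\qquad\text{and}\qquad\beta(z)\le\beta(a)+\rho(1/a)(z-a)^+.
\]
\end{lemma}
\begin{proof}
We have $h(z)=\int\ind{\kappa z>1}\nu(d\kappa)$ and $\P(\kappa Z>1\mid Z\ge z)=1\wedge\kappa z$. This gives the formula for $\beta$. It also gives $\beta(z)=zR(1/z)\ge x(z)$. The last two inequalities hold for each $\kappa$ separately.
\end{proof}

\paragraph{Interpretation.} The function $\beta$ is the shading of \cite{ACENP18} with target $h$: it solves $\beta-z\beta'=h$. It dominates the value and yields the same single-item revenue against any competition. It is a superposition of the functions $1\wedge\kappa z$, each of which has a virtual value equal to $0$ or $1$.

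\subsection{The problem of a single bidder}

Fix a bidder and drop her index. Her ranks are $\mathbf Z=(Z_1,\dots,Z_m)$, and we put $t_j=\max_{k\ne j}Z_k$. To bound her payment from above, we bound her utility from below.

We call bounded functions $F_j(s;Z_{-j})\ge0$ \emph{rent weights} if
\begin{equation}\label{eq:rent}
\E\,U(\mathbf Z)\ge\sum_j\E\int_{(1,\infty)}F_j(s;Z_{-j})\,U(ds,Z_{-j})
\end{equation}
for every bounded measurable $U\ge0$ that is nondecreasing and right-continuous in each coordinate. The integral is a Stieltjes integral in the $j$-th coordinate. These weights are flows in the sense of \cite{CDW16}, written in terms of ranks.

For a bounded, nondecreasing, right-continuous $y\ge0$ and a threshold $\tau\in[1,\infty]$, let
\[
J_j(y;\tau)=\E[y(Z);Z>\tau]-\int_{(\tau,\infty)}F_j(s;Z_{-j})\,dy(s).
\]
The expectation is over a fresh rank $Z$, so $J_j$ is a function of $Z_{-j}$. For $a\ge0$, define
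\[
\Gamma(a)=\max_j\ \sup_{y(z)\le(z-a)^+}\E\Bigl[\sup_\tau J_j(y;\tau)\Bigr].
\]
Note that $y$ is not allowed to depend on $Z_{-j}$, whereas $\tau$ is.

\begin{lemma}\label{lem:layer}
Fix rent weights. Suppose that for each item $j$ and each $\zeta\in(0,1)$ we are given $c_{j\zeta},r_{j\zeta},a_{j\zeta}\ge0$, measurable in $\zeta$, such that $x_j(z)\le c_{j\zeta}+r_{j\zeta}(z-a_{j\zeta})^+$ for all $z$. Then
\[
\E\pi\le\sum_j\int_0^1\Bigl(\E\bigl[(X_j\wedge c_{j\zeta})\ind{q_j>\zeta}\bigr]+r_{j\zeta}\,\Gamma(a_{j\zeta})\Bigr)d\zeta .
\]
\end{lemma}

The next lemma integrates out the competition. It is a form of the classical feasibility constraints on interim allocations \cite{Bor91}.

\begin{lemma}\label{lem:feas}
For each bidder $i$, let $\nu_i$ be any finite measure on $(0,1]$, with associated functions $R_i$ and $h_i$. For any mechanism and any item $j$,
\[
\sum_i\int_0^1R_i\bigl(\P(q_{ij}>\zeta)\bigr)\,d\zeta\le\E\max_ih_i(Z_{ij}).
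\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}. We will also use the following identity. For fixed $b,t\ge1$, we have $1/(s\vee t)=\P(Z\ge s,\,Z>t)$, so Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\E[y(Z);Z>b]-\int_{(b,\infty)}\frac{dy(s)}{s\vee t}=\E[y(Z);b<Z\le t]+\frac{y(b)}{b\vee t}.
\end{equation}

\section{Loss of revenue in separate auctions}\label{sec:thick}

We start with simple rent weights, which credit the bidder only with the rent that she earns on her item of highest rank. Choosing the favorite item by rank is an idea of \cite{EFFTW17}.

\begin{lemma}\label{lem:simple}
The functions $F_j(s)=1/(s\vee t_j)$ are rent weights. They satisfy $\Gamma(0)\le H_m$, and $\Gamma(a)\le1+\frac{m-1}{2a}$ for $a>0$.
\end{lemma}
\begin{proof}
Let $j^*$ be the index of the largest rank. Then $U(\mathbf Z)\ge U(\mathbf Z)-U(1,Z_{-j^*})$, and the expectation of the right side is the right side of \eqref{eq:rent}.

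Write $t=t_j$ and $b=a\vee1$, and let $y(z)\le(z-a)^+$. By \eqref{eq:fubini},
\[
J_j(y;\tau)=\E[y(Z);\tau<Z\le t]+\frac{y(\tau)}{\tau\vee t}.
\]
This is at most $1$ if $\tau\ge t$, and it vanishes if $\tau<t\le b$. In the remaining case, put $\tau'=\tau\vee b$. Then $J_j\le\ln(t/\tau')+\tau'/t\le\ln(t/b)+b/t$. Hence
\[
\sup_\tau J_j(y;\tau)\le1+\int_b^{t\vee b}\Bigl(\frac1s-\frac b{s^2}\Bigr)ds .
\]
Since $\P(t>s)\le(m-1)/s$, the expectation is at most $1+(m-1)/(2b)$. For $b=1$ the bound reads $\ln t+1/t$. As $1/t$ is the minimum of $m-1$ uniform variables, its expectation is $H_{m-1}+1/m=H_m$.
\end{proof}

\subsection{Asymmetric bidders}

\begin{theorem}\label{thm:asym}
If some rent weights satisfy $\Gamma(0)\le C$, with $C\ge1$, then $\cR^{\rm a}(m,n)\le C$ for all $n$. In particular, $\cR^{\rm a}(m,n)\le H_m$.
\end{theorem}
\begin{proof}
For a bidder, an item and a level $\zeta$, let $e=\P(q_j>\zeta)$. By Lemma~\ref{lem:tail}, we may take $c=R'(e)$, $r=\rho(e)$ and $a=0$ in Lemma~\ref{lem:layer}. The integrand is then at most $eR'(e)+C\rho(e)\le CR(e)$. Sum over the bidders and apply Lemma~\ref{lem:feas} to each item.
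\end{proof}

\subsection{Symmetric bidders}

\begin{theorem}\label{thm:upper}
For all $m\ge2$ and $n\ge1$, $\ \cR(m,n)\le1+\sqrt{2(m-1)/n}$.
\end{theorem}
\begin{proof}
Permuting the bidders at random, we may assume that they all have the same interim rules. Fix an item that is not identically zero, drop its index, and put $e_\zeta=\P(q>\zeta)$ and $\bar s=S(n)/n$.

Let $V_\zeta=1-\zeta^{1/(n-1)}$, with $V_\zeta=1$ if $n=1$, and let $V$ be $V_\zeta$ for a uniform $\zeta$. Then $\P(V\ge\kappa)=(1-\kappa)^{n-1}$, $\E V=1/n$ and $\E R(V)=\bar s$.

$\bullet$ \textbf{Preliminaries 1: feasibility.} Lemma~\ref{lem:feas}, with every $\nu_i$ equal to the unit mass at $\kappa$, gives $\int(e_\zeta\wedge\kappa)\,d\zeta\le\int(V_\zeta\wedge\kappa)\,d\zeta$. Taking $\kappa=e_{\zeta_0}$, we obtain $\int_{\zeta_0}^1e_\zeta\,d\zeta\le\int_{\zeta_0}^1V_\zeta\,d\zeta$ for every $\zeta_0$. Hence $\int c_\zeta e_\zeta\,d\zeta\le\int c_\zeta V_\zeta\,d\zeta$ whenever $c_\zeta\ge0$ is nondecreasing in $\zeta$.

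$\bullet$ \textbf{Preliminaries 2: a second moment.} By Minkowski's inequality, and then the inequality of arithmetic and geometric means,
\[
\sqrt{\E\rho(V)^2}\le\int\kappa(1-\kappa)^{\frac{n-1}2}\nu(d\kappa)\le\int\frac\kappa n\sum_{k=0}^{n-1}(1-\kappa)^k\,\nu(d\kappa)=\bar s .
\]

$\bullet$ \textbf{The bound.} Let $\delta>0$. In Lemma~\ref{lem:layer}, take $c_\zeta=R'(V_\zeta)+\delta$, $r_\zeta=\rho(V_\zeta)$ and $a_\zeta=\delta/r_\zeta$ (any $a_\zeta$ will do if $r_\zeta=0$). This is allowed by Lemma~\ref{lem:tail}. By Lemma~\ref{lem:simple}, the item contributes to the payment of each bidder at most
\[
\E\Bigl[(R'(V)+\delta)V+\rho(V)+\frac{(m-1)\rho(V)^2}{2\delta}\Bigr]\le\bar s+\frac\delta n+\frac{(m-1)\bar s^2}{2\delta}.
\]
Choose $\delta=\bar s\sqrt{n(m-1)/2}$ and sum over items and bidders.
\end{proof}

\subsection{A matching example}

\begin{theorem}\label{thm:lower}
For $2\le m\le n$, $\ \cR(m,n)\ge1+10^{-4}\sqrt{(m-1)/n}$.
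\end{theorem}

\paragraph{Discussion.} We prescribe a virtual value that is constant over a wide range of ranks. The seller then loses nothing by choosing freely among the bidders in this range. She uses that freedom to favor bidders who want two items, and extracts a bundling gain from them. The constant is large, so that it is too costly to pretend to want a second item. Favoring bidders with several high values is also the principle of the auction in \cite{DRWX24}. Our distribution is designed so that the gain is polynomial rather than exponentially small.

\begin{proof}
$\bullet$ \textbf{The instance.} Put
\[
p=\frac1{2\sqrt{n(m-1)}},\qquad p_3=\frac1{4n}<\frac p2,
\]
and let $\nu$ have mass $4n$ at each of $p$ and $p_3$. Its tail average is $\beta(z)=4n+z$ on $[1/p,4n]$. We keep three points of this curve,
\[
v_1=4n+\frac1p,\qquad v_2=4n+\frac2p,\qquad v_3=8n .
\]
Every $X_{ij}$ takes values in $\{0,v_1,v_2,v_3\}$, and is at least $v_1$, $v_2$, $v_3$ with probability $p$, $p/2$, $p_3$ respectively. The measure associated with this law is $\nu$. The virtual values are $\varphi(0)=0$, $\varphi(v_1)=\varphi(v_2)=4n$ and $\varphi(v_3)=8n$. By \eqref{eq:S}, $\SRev\le5nm$. Let $d=v_2-v_1=1/p$.

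$\bullet$ \textbf{The mechanism.} For a report $x$, let $A=\{j:x_j>0\}$. Call the bidder \emph{eligible} if $|A|\ge2$ and $\max_jx_j\ge v_2$. For item $j$, she belongs to
\begin{itemize}
\item[] class 1 if $x_j=v_3$;
\item[] class 2 if $x_j\in\{v_1,v_2\}$ and she is eligible;
\item[] class 3 if $x_j\in\{v_1,v_2\}$ and she is not.
\end{itemize}
The item goes to a uniformly chosen member of the first nonempty class, and is unsold if all three are empty. This rule always picks a highest virtual value. Let $q^{(1)}\ge q^{(2)}\ge q^{(3)}$ be the interim allocations of the three classes, and let $\Delta=q^{(2)}-q^{(3)}$. The bidder pays $x\cdot q(x)-u(x)$, where
\[
u(x)=q^{(3)}\sum_j(x_j-v_1)^++\Delta\,b(x),\qquad b(x)=\max_{|B|\ge2}\Bigl(\sum_{j\in B}(x_j-v_1)-d\Bigr)^+ .
\]

$\bullet$ \textbf{Verification of \eqref{eq:ic}.} The function $u$ is convex and nonnegative. If $|A|\le1$, then $b(x)=0$, because $v_3<v_1+v_2$. If $|A|\ge2$, the maximum is attained at $B=A$, and the expression in parentheses is nonnegative exactly when the bidder is eligible. So the vector equal to $q^{(3)}+\Delta\ind{\text{eligible}}$ on $A$ and to $0$ elsewhere is a subgradient of $u$ at $x$. The allocation $q(x)$ differs from it only by being larger on coordinates with $x_j=v_3$. This preserves \eqref{eq:ic}, since no value exceeds $v_3$.

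$\bullet$ \textbf{The revenue.} Fix $x_{-j}$ and regard $u$ and $q_j$ as functions of $x_j$. We claim that
\[
u(v_2)-u(v_1)=q_j(v_1)(v_2-v_1),\qquad u(v_3)-u(v_2)=q_j(v_2)(v_3-v_2).
\]
If $x_{-j}=0$, both slopes are $q^{(3)}$. If $x_{-j}\neq0$ and all its nonzero entries equal $v_1$, they are $q^{(3)}$ and $q^{(2)}$. Otherwise both are $q^{(2)}$. In each case this agrees with the class of the bidder, which proves the claim. Consequently,
\[
\E\bigl[u(X_j)-u(v_1);X_j>0\bigr]=\tfrac12q_j(v_1)+\Bigl(1-\frac{2p_3}p\Bigr)q_j(v_2)=\E\bigl[(X_j-\varphi(X_j))q_j\bigr].
\]
Summing over $j$, we get $\E\pi=\sum_j\E[\varphi(X_j)q_j]+\E G(X)$, where
\[
G(x)=\sum_{j\in A}\bigl(u(x)-u(v_1,x_{-j})\bigr)-u(x).
\]
The additive part of $u$ cancels in $G$. Suppose that at least two coordinates are $v_2$ or more. Then $b(x)-b(v_1,x_{-j})=x_j-v_1$ for all $j\in A$, so $G=\Delta d$. If exactly one coordinate is, only that coordinate contributes to the sum, and $G=0$. If none is, $G=0$ as well. The virtual surplus of all bidders adds up to $\SRev$. Therefore
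\[
\Rev\ge\SRev+n\Delta d\;\P\bigl(\mathrm{Bin}(m,p/2)\ge2\bigr).
\]
Since $(m-1)p\le1/2$, the last probability is at least $\binom m2\frac{p^2}4\cdot\frac34$. This yields
\[
\frac{\Rev}{\SRev}\ge1+\frac{3\Delta}{320}\sqrt{\frac{m-1}n}.
\]

$\bullet$ \textbf{A lower bound on $\Delta$.} A given opponent is in class 1 or 2 with probability at most $p_3+(m-1)p^2=1/(2n)$. She is in class 3 with probability at least $(p-p_3)(1-(m-1)p)\ge p/4\ge1/(8n)$. So with probability at least $\frac12(1-e^{-1/16})\ge\frac1{34}$, no opponent is in class 1 or 2 and some opponent is in class 3. On this event a bidder of class 2 wins for sure, while a bidder of class 3 wins with probability at most $1/2$. Class 2 never does worse than class 3, so $\Delta\ge1/68$. Finally, $3/(320\cdot68)>10^{-4}$.
\end{proof}

\begin{corollary}
Let $2\le m\le n$ and $\sigma=\sqrt{(m-1)/n}$. If $\varepsilon\ge\sqrt2\,\sigma$, separate auctions earn $(1-\varepsilon)\Rev$ on every symmetric instance with no extra bidder. If $\varepsilon\le10^{-4}\sigma/3$, they need at least $10^{-4}\sqrt{n(m-1)}/3$ extra bidders on some symmetric instance.
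\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:upper}. On the instance of Theorem~\ref{thm:lower}, we have $(1-\varepsilon)\Rev\ge(1+10^{-4}\sigma/3)\SRev$. The second claim follows because $S_j(N)\le\frac NnS_j(n)$.
\end{proof}

\section{Further results when items outnumber bidders}\label{sec:thin}

In this section we write
\[
\ell=\ln(m/n),\qquad\lambda(m,n)=\ln m-H_{n-1}-\ln\ln\ell-\gamma .
\]
All asymptotic notation refers to $\ell\to\infty$ and is uniform in $n$. Since $0\le H_{n-1}-\ln n\le\gamma$, we have $\lambda(m,n)=\ell(1+o(1))$.

\subsection{Better rent weights}

The weights of Lemma~\ref{lem:simple} ignore the rent that a bidder earns on her many moderately ranked items. To recover it, we compare her with a bidder whose ranks are exponentially tilted downwards, and who must also be willing to participate.

\begin{lemma}\label{lem:tilt}
Let $\eta>0$ and $a=\sqrt{mn}$. For $\ell$ large enough, there are rent weights with
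\[
\Gamma(0)\le\ln m-\ln\ln\ell-\gamma+\eta,\qquad\Gamma(a)\le\ln(m/a)-\ln\ln\ell-\gamma-1+\eta .
\]
\end{lemma}
\begin{proof}
Fix $\varepsilon\in(0,1/4)$ with $-\ln(1-2\varepsilon)<\eta/2$, and set
\[
L=(1-2\varepsilon)\ln\ell,\qquad\theta=\frac Lm,\qquad\Lambda=\ell^{1-\varepsilon},\qquad M_0=\frac1{\theta\ell^2},\qquad M=m\ln\ell .
\]
For large $\ell$ we have $1<M_0<1/\theta<M$. Let $Z^\theta$ have density $g(z)=e^{-\theta z}/\E e^{-\theta Z}$ with respect to the law of $Z$. Put
\[
D(s)=\P(Z\ge s)-\P(Z^\theta\ge s),\qquad G_j=\prod_{k<j}g(Z_k),\qquad\widehat G_j=G_j\ind{G_j\le\Lambda,\ t_j\le M}.
\]
Since $g$ is decreasing, $D\ge0$. We use the weights
\[
F_j(s)=\widehat G_jD(s)\ind{s\le M}+\frac{\ind{s>M}}{s\vee t_j}.
\]

$\bullet$ \textbf{Preliminaries 1: these are rent weights.} Let $j^*$ be the index of the largest rank. By monotonicity,
\[
U(\mathbf Z)\ge U(\mathbf Z\wedge M)+\bigl[U(\mathbf Z)-U(Z_{j^*}\wedge M,Z_{-j^*})\bigr].
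\]
The expectation of the bracket is the contribution of the second term of $F_j$ to \eqref{eq:rent}. For the first term, tilt the coordinates one at a time, in the order $1,\dots,m$. The expectation of $U(\mathbf Z\wedge M)$ is nonnegative once all of them are tilted. Telescoping gives
\[
\E\,U(\mathbf Z\wedge M)\ge\sum_j\E\Bigl[G_j\int_{(1,M]}D(s)\,U(ds,Z_{-j}\wedge M)\Bigr].
\]
The integrals are nonnegative, so we may replace $G_j$ by $\widehat G_j$. Where $\widehat G_j\ne0$ we have $Z_{-j}\wedge M=Z_{-j}$. This proves \eqref{eq:rent}.

$\bullet$ \textbf{Preliminaries 2: $\E\widehat G_j=1-O(1/\ln\ell)$.} This expectation is the probability of $\{G_j\le\Lambda,\ t_j\le M\}$ when the first $j-1$ ranks are tilted. Under that law, $t_j>M$ has probability at most $m/M=1/\ln\ell$. By Lemma~\ref{lem:est} in the Appendix, $\ln G_j$ has mean at most $L(1+o(1))$ and variance at most $2L$. Since $\ln\Lambda-L=\varepsilon\ln\ell$, Chebyshev's inequality concludes.

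$\bullet$ \textbf{Preliminaries 3: the size of $D$.} As $g(z)\ge e^{-\theta z}$, we have $D(s)\le\E[1\wedge\theta Z;Z\ge s]=\bar D(s)$, where
\[
\bar D(s)=\theta\bigl(1+\ln\tfrac1{\theta s}\bigr)\ \text{ for }s\le1/\theta,\qquad\bar D(s)=1/s\ \text{ for }s>1/\theta .
\]
These formulas define a decreasing function on $(0,\infty)$. If $0\le y(z)\le z$, it follows that $\int_{(1,b]}D\,dy\le\int_0^b\bar D(s)\,ds$. In particular,
\[
Y:=\int_{(1,M]}D\,dy\le2+\ln(\theta M)=O(\ln\ln\ell),\qquad\Lambda\int_{(1,M_0]}D\,dy\le\frac{\Lambda(2+2\ln\ell)}{\ell^2}=o(1).
\]

$\bullet$ \textbf{The bound on $\Gamma$.} Let $a'\in\{0,a\}$ and $y(z)\le(z-a')^+$. Apply \eqref{eq:fubini} with $b=\tau\vee M$ and use $y(z)\le z$. This gives
\[
J_j(y;\tau)\le\E[y(Z);\tau<Z\le M]+\frac{y(\tau\vee M)}{\tau\vee M}-\widehat G_j\int_{(\tau,M]}D\,dy+\bigl(\ln(t_j/M)\bigr)^+ .
\]
The last term has expectation at most $m/M=o(1)$. We bound the other three in two cases.
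\begin{itemize}
\item[(i)] If $\tau>M_0$, their sum is at most $B:=1+\ln(M/M_0)=O(\ln\ell)$.
\item[(ii)] If $\tau\le M_0$, their sum is at most $A-\widehat G_jY+o(1)$, where $A=\E\,y(Z\wedge M)$. This uses $\widehat G_j\le\Lambda$ and Preliminaries 3.
\end{itemize}
Hence
\[
\E\sup_\tau J_j(y;\tau)\le\E\bigl[(A-\widehat G_jY)\vee B\bigr]+o(1).
\]
If $A<B+\Lambda Y$, the right side is at most $B+\Lambda Y+o(1)=o(\ell)$. This is below both claimed bounds, which exceed $\ell/3$. Otherwise, the maximum is always attained by its first argument. Since $A-Y=\E\,y(Z^\theta\wedge M)$, Preliminaries 2 and 3 then bound the right side by
\[
A-Y+O(Y/\ln\ell)+o(1)\le\E(Z^\theta-a')^++o(1).
\]
By Lemma~\ref{lem:est}, this equals $\ln(1/\theta)-\gamma+o(1)$ for $a'=0$, and $\ln(1/(\theta a))-\gamma-1+o(1)$ for $a'=a$. It remains to note that $\ln(1/\theta)\le\ln m-\ln\ln\ell+\eta/2$.
\end{proof}

\subsection{The case of symmetric bidders}

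\begin{theorem}\label{thm:thin}
As $m/n\to\infty$,
\[
\cR(m,n)=\lambda(m,n)+o(1)
\]
and
\[
n\bigl(\lambda(m,n)-o(1)\bigr)\le N(m,n)\le n\bigl(\lambda(m,n)+o(1)\bigr)+1 .
\]
The lower bounds hold even if all values are i.i.d.\ and regular.
\end{theorem}

\paragraph{Discussion.} The lower bound uses second-price auctions with an entry fee, as in \cite{Yao15}, and the equal-revenue values of \cite{HN17}. The fee must be accepted with probability $1-o(1/\ell)$. In particular, it must be acceptable to bidders who hold no rank much above $m/\ln\ell$, and this is the source of the triple logarithm. The content of the theorem is that no mechanism and no distribution can avoid this cost.

For regular distributions, the theorem of Bulow and Klemperer \cite{BK96} lets us replace the Myerson auctions by second-price auctions without reserve, at the price of one more bidder.

\begin{proof}
Write $\lambda=\lambda(m,n)$.

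$\bullet$ \textbf{Upper bound: reduction to one step.} Fix $\eta\in(0,1)$, and let $a=\sqrt{mn}$ and $N=n(\lambda+2\eta)$. For large $\ell$ we have $0.9\,n\ell\le N\le2n\ell$. We show that $\Rev\le\sum_jS_j(N)$. Both upper bounds follow, since $S_j$ is nondecreasing and $S_j(N)\le\frac NnS_j(n)$.

Apply Lemma~\ref{lem:layer} with the weights of Lemma~\ref{lem:tilt} and, for every $\zeta$, with $c=\beta_j(a)$, $r=\rho_j(1/a)$ and this $a$. Let $Z^*$ be the maximum of $n$ independent ranks. Each item is sold at most once, so
\[
\sum_i\E[(X_{ij}\wedge c)\,q_{ij}]\le\E\beta_j(Z^*\wedge a).
\]
By the linearity in Lemma~\ref{lem:tail}, we obtain $\Rev\le\sum_j\int W(\kappa)\,\nu_j(d\kappa)$, where
\[
W(\kappa)=\E\bigl[1\wedge\kappa(Z^*\wedge a)\bigr]+n\kappa\,\Gamma(a)\ind{\kappa\le1/a}.
\]
In view of \eqref{eq:S}, it is enough to prove that $W(\kappa)\le1-(1-\kappa)^N$ for all $\kappa\in(0,1]$.

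$\bullet$ \textbf{Upper bound: verification.} Recall that $\int_0^1\bigl(1-(1-v)^{n-1}\bigr)\frac{dv}v=H_{n-1}$. For $b\ge1$, this gives
\begin{equation}\label{eq:max}
\E[Z^*\wedge b]\le n+n\int_{1/b}^1(1-v)^{n-1}\frac{dv}v\le n\Bigl(1+\ln b-H_{n-1}+\frac nb\Bigr).
\end{equation}
Put $\mu=n\kappa$ and note that $n/a=e^{-\ell/2}$. There are three cases.

\emph{Case $\mu\le e^{-\ell/2}$.} By \eqref{eq:max} with $b=a$ and Lemma~\ref{lem:tilt}, we have $W(\kappa)\le\mu(\lambda+\eta+e^{-\ell/2})$. On the other side,
\[
1-(1-\kappa)^N\ge N\kappa-\tfrac12(N\kappa)^2\ge\mu\bigl(\lambda+2\eta-2\ell^2e^{-\ell/2}\bigr),
\]
which is larger for large $\ell$.

\emph{Case $e^{-\ell/2}<\mu\le1/\ell$.} Now $W(\kappa)=\kappa\,\E[Z^*\wedge\kappa^{-1}]$. By \eqref{eq:max} and $H_{n-1}\ge\ln n$, this is at most $\mu(\ell/2+2)$. On the other side,
\[
1-(1-\kappa)^N\ge1-e^{-0.9\mu\ell}\ge0.9(1-e^{-1})\mu\ell>0.56\,\mu\ell .
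\]

\emph{Case $\mu>1/\ell$.} We may assume $\kappa<1$. Let $\kappa'=1-(1-\kappa)^2$. Then
\[
1-W(\kappa)=\E(1-\kappa Z^*)^+\ge\Bigl(1-\frac\kappa{\kappa'}\Bigr)(1-\kappa')^n\ge\tfrac12(1-\kappa)^{2n+1}.
\]
This is at least $(1-\kappa)^N$, because $(N-2n-1)\kappa\ge(0.9\ell-3)/\ell\ge\ln2$.

$\bullet$ \textbf{Lower bound.} Let $X_{ij}=Z_{ij}\wedge T$, with $T$ large. This is the tail average of a single step, and it is regular. We have $S_j(N')=T(1-(1-1/T)^{N'})\le N'$ for all $N'\ge1$. Both lower bounds will therefore follow from $\Rev\ge nm(\lambda-o(1))$.

In a second-price auction with reserve $1$, a bidder with value $x$ has interim utility
\[
w(x)=\int_1^x(1-1/s)^{n-1}ds\le x .
\]
Her interim payment $\chi(x)$ is nondecreasing in $x$. Moreover $\E\chi(X)\to1$ as $T\to\infty$, because the second largest of $n\ge2$ ranks has mean $n$.

Run these $m$ auctions on the reports. A bidder whose report satisfies $\sum_jw(x_j)\ge f$ receives what she won, and pays her prices plus a fee $f$. Any other bidder pays nothing, and the items she won are discarded. Her utility is $(\sum_jw(x_j)-f)^+$ and no misreport improves it, so \eqref{eq:ic} holds. Let $\mathcal E$ be the event that she enters. It is increasing in her values, so Harris's inequality (nondecreasing functions of independent variables are nonnegatively correlated) gives
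\[
\Rev\ge n\bigl(f+m\,\E\chi(X)\bigr)\P(\mathcal E).
\]

Let $L=\ln\ell+\sqrt{\ln\ell}$ and $\theta=L/m$, and write $E_1(\theta)=\int_1^\infty e^{-\theta s}ds/s$. We have
\[
1-\E e^{-\theta w(X)}=\theta\int_1^Te^{-\theta w(s)}\Bigl(1-\frac1s\Bigr)^{n-1}\frac{ds}s\ge\theta A,\qquad A:=E_1(\theta)-E_1(\theta T)-H_{n-1}.
\]
Choose $f=m(A-1)$. Markov's inequality gives
\[
1-\P(\mathcal E)\le e^{\theta f}e^{-m\theta A}=e^{-L}=o(1/\ell).
\]
Take $T$ so large that $E_1(\theta T)\le1/\ell$ and $\E\chi(X)\ge1-1/\ell$. By \eqref{eq:E1} below, $A=\lambda+o(1)$. Hence $\Rev\ge nm(\lambda-o(1))(1-o(1/\ell))=nm(\lambda-o(1))$.
\end{proof}

\begin{corollary}
Uniformly over $m\ge2$ and $n\ge1$,
\[
\cR(m,n)-1=
\begin{cases}
\Theta\bigl(\sqrt{m/n}\bigr)&\text{if }m\le n,\\
\Theta\bigl(1+\ln(m/n)\bigr)&\text{if }m\ge n.
\end{cases}
\]
\end{corollary}
\begin{proof}
Theorems~\ref{thm:upper}, \ref{thm:lower} and \ref{thm:thin} cover everything except the lower bound when $m\ge n$ and $m/n$ is bounded. Adding worthless items shows that $\cR$ is nondecreasing in $m$. For $n\ge2$, use Theorem~\ref{thm:lower} with $n$ items. For $n=1$, two values uniform on $\{1,2\}$ and a bundle price of $3$ give $\cR(2,1)\ge9/8$ \cite{HN17}.
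\end{proof}

\subsection{The case of asymmetric bidders}

\begin{theorem}
As $m\to\infty$, uniformly in $n\ge1$,
\[
\cR^{\rm a}(m,n)=\ln m-\ln\ln\ln m-\gamma+o(1).
\]
\end{theorem}
\begin{proof}
Rent weights depend only on the number of items. We may thus take those of Lemma~\ref{lem:tilt} with $\ell=\ln m$, and Theorem~\ref{thm:asym} gives the upper bound. For the lower bound, take the one-bidder instance of Theorem~\ref{thm:thin} and add $n-1$ bidders whose values are zero.
\end{proof}

\subsection{Beyond these regimes and future work}

The distribution in Theorem~\ref{thm:lower} is not regular, and we have not determined the rate of convergence for regular items. That theorem also uses Bayesian incentive compatibility, so the dominant-strategy optimum could be approached faster. Our upper bounds apply to it as they stand.

Finally, Lemma~\ref{lem:layer} uses only incentive constraints between types that differ in one coordinate. This is enough to reach $o(1)$ when $m/n\to\infty$. We expect that constraints involving several coordinates will be needed to find the exact ratio when $m/n$ stays bounded.

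\section{Conclusion}

We have determined how the guarantee of separate auctions depends on the number of items and the number of bidders. With few bidders, the worst loss is that against second-price auctions with an entry fee, up to a vanishing additive term. With many symmetric bidders the loss disappears, but only at the rate $\sqrt{m/n}$. A seller who wants a fraction $1-\varepsilon$ of the optimal revenue on every instance thus needs, for small $\varepsilon$, on the order of $m/\varepsilon^2$ bidders.

\appendix
\begin{center}\textbf{\textsc{Appendix}}\end{center}

\section{Proofs of the single-bidder lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
View $u$ and $q$ as functions of the ranks. By \eqref{eq:ic}, $u$ is nondecreasing and $1$-Lipschitz in each value. It is therefore an admissible $U$ in \eqref{eq:rent}.

Fix $j$ and $Z_{-j}$, and write $u(z)$, $q(z)$, $x(z)$ for the utility, the allocation of item $j$ and the value of item $j$ when $Z_j=z$. By \eqref{eq:ic}, $q$ is nondecreasing. Let $\tau_\zeta=\inf\{z:q(z)>\zeta\}$, with $\inf\emptyset=\infty$. Then
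\begin{equation}\label{eq:welfare}
\E[x(Z)q(Z)]=\int_0^1\E[x(Z);Z>\tau_\zeta]\,d\zeta .
\end{equation}

The function $\phi(v)=\sup_z\{u(z)+q(z)(v-x(z))\}$ is convex, with slopes in $[0,1]$. By \eqref{eq:ic}, it equals $u(z)$ at $v=x(z)$, where it has the subgradient $q(z)$. Suppose that $\tau_\zeta<\infty$ and $v>x(\tau_\zeta)$. By right-continuity, there is $z>\tau_\zeta$ with $x(z)<v$. Hence $\phi'(v)\ge q(z)>\zeta$ whenever $\phi'(v)$ exists. For $z'<z$, it follows that
\[
u(z)-u(z')=\int_{x(z')}^{x(z)}\phi'(v)\,dv\ge\int_0^1\bigl(x(z\vee\tau_\zeta)-x(z'\vee\tau_\zeta)\bigr)d\zeta ,
\]
where the integrand is zero if $\tau_\zeta=\infty$. In other words, $u(ds)\ge\int_0^1\ind{s>\tau_\zeta}\,dx(s)\,d\zeta$ as measures. Combining this with \eqref{eq:rent} and \eqref{eq:welfare}, we get
\[
\E\pi=\sum_j\E[X_jq_j]-\E u\le\sum_j\int_0^1\E\,J_j(x_j;\tau_{j\zeta})\,d\zeta .
\]

Now $J_j$ is linear in its first argument. For given $j$ and $\zeta$, split $x_j=(x_j\wedge c)+(x_j-c)^+$. Since $F_j\ge0$, the first part contributes at most $\E[(X_j\wedge c)\ind{q_j>\zeta}]$. The second part is at most $r(z-a)^+$ and does not depend on $Z_{-j}$, so it contributes at most $r\Gamma(a)$.
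\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feas}]
Using the type of bidder $i$ and private randomization to break ties, construct a rank $Z_i'$ such that $q_{ij}$ is a nondecreasing function of $Z_i'$. The $Z_i'$ are independent. If $e=\P(q_{ij}>\zeta)$, then the event $\{q_{ij}>\zeta\}$ is almost surely $\{Z_i'>1/e\}$. Therefore
\[
\E\bigl[h_i(Z'_i)\ind{q_{ij}>\zeta}\bigr]=\int_0^eR_i'(v)\,dv=R_i(e).
\]
Integrating over $\zeta$ and summing over $i$, the left side of the lemma equals
\[
\sum_i\E[h_i(Z_i')q_{ij}]=\E\sum_ih_i(Z_i')Q_{ij}\le\E\max_ih_i(Z'_i).\qedhere
\]
\end{proof}

\section{Tilted ranks: reminders and computations}

For $k=1,2$, let $E_k(\theta)=\int_1^\infty e^{-\theta s}s^{-k}ds$. As $\theta\to0$, we have the standard formulas
\begin{equation}\label{eq:E1}
E_1(\theta)=\ln(1/\theta)-\gamma+O(\theta),\qquad E_2(\theta)=e^{-\theta}-\theta E_1(\theta).
\end{equation}

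\begin{lemma}\label{lem:est}
As $\theta\to0$, the variable $\ln g(Z^\theta)$ has mean $\theta(1+o(1))$ and variance at most $\theta(1+o(1))$. Moreover, $\E Z^\theta=\ln(1/\theta)-\gamma+o(1)$. If in addition $a\ge1$ and $\theta a\to0$, then
\[
\E(Z^\theta-a)^+=\ln\frac1{\theta a}-\gamma-1+o(1).
\]
\end{lemma}
\begin{proof}
The normalizing constant is
\[
C=\E e^{-\theta Z}=E_2(\theta)=1-\theta-\theta E_1(\theta)+O(\theta^2).
\]
Hence $\E Z^\theta=E_1(\theta)/C=E_1(\theta)+O(\theta\ln^2\theta)$. Since $\ln g(z)=-\theta z-\ln C$, the mean of $\ln g(Z^\theta)$ is
\[
-\theta E_1(\theta)+\theta+\theta E_1(\theta)+O(\theta^2\ln^2\theta)=\theta(1+o(1)).
\]
Its variance is at most $\theta^2\E(Z^\theta)^2\le\theta/C$. Finally,
\[
\E(Z^\theta-a)^+=\frac1C\int_a^\infty(z-a)e^{-\theta z}\frac{dz}{z^2}=\frac{E_1(\theta a)-E_2(\theta a)}C,
\]
and \eqref{eq:E1} gives the last claim.
\end{proof}

In the proof of Lemma~\ref{lem:tilt}, these estimates apply uniformly in $n$, because $\theta\le e^{-\ell}\ln\ell$ and $\theta a\le e^{-\ell/2}\ln\ell$.

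\end{document}
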